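\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\bn}{\{0,1\}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\bs}{\operatorname{bs}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cost}{\operatorname{cost}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
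\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Certificate Complexity Versus Approximate Degree\\
and Quantum Queries, Without Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how large certificate complexity can be in terms of
approximate degree, and in terms of bounded-error quantum query complexity. For every fixed
$\eps>0$ and all large $N$ we construct a total Boolean function $G$ on $N$ bits with
\[
  \C(G)\ \ge\ (1-\eps)N
  \qquad\text{and}\qquad
  \adeg(G)\ \le\ 2\Q(G)\ =\ O(N^{1/4}).
\]
Thus the classical bound $\C(f)=O(\adeg(f)^4)$ is tight, and so is the bound
$\D(f)=O(\Q(f)^4)$ for deterministic query complexity. The quartic separations of Balodis and of
Pabbaraju, and their quantum versions by Ambainis, Iraids, and Kokainis and by Ben-David and
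Kothari, all lose polylogarithmic factors and use about $\C^{3/2}$ variables.

The construction starts from Pabbaraju's unambiguous DNF. In place of a cheat sheet, we require
the witnessing block of the input to satisfy a system of low-density parity checks, in which the
block itself determines which checks apply. A dimension argument and Rado's transversal theorem
show that this requirement preserves the certificate hardness. The checks allow the witnessing
block to be found and verified with no logarithmic overhead. As part of the algorithm, we show that
the sink of an $n$-vertex tournament can be found with $O(\sqrt n)$ quantum queries, which is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

The standard complexity measures of a total Boolean function are bounded by polynomials in one
another \cite{Nis91,NS,BBCMW,BdW}. For each pair of measures one can first ask for the best
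exponent, and then for the exact order of growth. The second question is often open when the first
is settled, because the usual tools for building total functions, pointers \cite{ABBLSS} and cheat
sheets \cite{ABK}, bring logarithmic factors with them.

We answer the second question for certificate complexity and approximate degree. The
\emph{certificate complexity} $\C(f)$ is the number of input bits that must be revealed, in the worst
case, to prove the value of $f$. The \emph{approximate degree} $\adeg(f)$ is the smallest degree of a
real polynomial that is within $1/3$ of $f$ on every input. Our upper bound on approximate degree
comes from a quantum algorithm, through the inequality $\adeg(f)\le2\Q(f)$ of \cite{BBCMW}. The
result therefore applies to the bounded-error quantum query complexity $\Q(f)$ as well.

\subsection{Background}\label{sec:background}

\paragraph{The upper bounds.}
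For total $f$, the inequalities $\C(f)\le\bs(f)^2$ of Nisan \cite{Nis91} and
$\bs(f)=O(\adeg(f)^2)$ of Nisan and Szegedy \cite{NS}, where $\bs$ is block sensitivity, give
$\C(f)=O(\adeg(f)^4)$. Aaronson, Ben-David, Kothari, Rao, and Tal \cite{ABKRT} proved
$\deg(f)=O(\adeg(f)^2)$. Together with $\D(f)\le\bs(f)\deg(f)$ \cite{Mid}, this extends the quartic
bound to zero-error randomized and deterministic query complexity:
\begin{equation}\label{eq:ceiling}
  \C(f)\ \le\ \R_0(f)\ \le\ \D(f)\ =\ O\bigl(\adeg(f)^4\bigr)\ =\ O\bigl(\Q(f)^4\bigr).
\end{equation}
There are no logarithmic factors in \eqref{eq:ceiling}.

\paragraph{Quartic separations up to logarithms.}
Ambainis et al.\ \cite{ABBLSS} showed that $\D$ can be quartic in $\Q$, up to logarithmic factors.
For certificate complexity, Balodis, Ben-David, G\"o\"os, Jain, and Kothari \cite{BBGJK} obtained a
cubic separation from approximate degree. In August 2026, Balodis \cite{Bal} and Pabbaraju
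\cite{Pab} independently reached the exponent $4$. A month later, Ambainis, Iraids, and Kokainis
\cite{AIK} and Ben-David and Kothari \cite{BK} reached it for $\Q$. The table lists these results;
each function in it has $\C=\Omega(n^2)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
 & input bits & upper bound\\
\hline
Balodis \cite{Bal} & $\Theta(n^3\log^2n)$ & $\adeg=\Ot(\sqrt n)$\\
Pabbaraju \cite{Pab} & $O(n^3\log n)$ & $\adeg=O(\sqrt n\log^{3/2}n)$\\
Ben-David and Kothari \cite{BK} & $O(n^3\log n)$ & $\Q=\Ot(\sqrt n)$\\
Ambainis, Iraids, and Kokainis \cite{AIK} & $\Theta(n^3\log n)$ & $\Q=O(\sqrt n\log^2n)$\\
This paper & $\Theta(n^2)$ & $\adeg\le2\Q=O(\sqrt n)$\\
\hline
\end{tabular}
\end{center}
(The entry for \cite{AIK} is the better of their two constructions.) To our knowledge, the best
earlier bounds are thus $\C=\Omega(\adeg^{\,4}/\log^6n)$ and $\C=\Omega(\Q^4/\log^8n)$.

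\paragraph{Where the logarithms come from.}
Two \emph{quadratic} separations are already known without loss: $\C$ against unambiguous
$1$-certificate complexity \cite{Pab}, and $\C$ against randomized query complexity \cite{AIK}. The
losses appear when one seeks a further square root, and they have three sources. First, all the
earlier constructions in the table store a description of a certificate in the input, and each entry
of the description has about $\log n$ bits. Second, without a description, checking a certificate
becomes a search among items of unequal and unknown cost. In general such a search does require an
additional square root of a logarithm \cite{AKV}. Third, the quantum algorithms locate the
certificate by finding the sink of a tournament, and the known algorithms for that task have a
polylogarithmic overhead \cite{SYZ,MPS,AK}.

\subsection{Our result}\label{sec:result}

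\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $c_\eps$ such that, for all sufficiently large $N$,
some total Boolean function $G_N:\bn^N\to\bn$ satisfies
\[
  \C(G_N)\ \ge\ (1-\eps)N
  \qquad\text{and}\qquad
  \adeg(G_N)\ \le\ 2\Q(G_N)\ \le\ c_\eps N^{1/4}.
\]
In particular, $\C(G_N)=\Omega\bigl(\Q(G_N)^4\bigr)$ and $\C(G_N)=\Omega\bigl(\adeg(G_N)^4\bigr)$.
\end{theorem}

The separation matches \eqref{eq:ceiling} up to a constant factor. The number of variables is
optimal up to the factor $1-\eps$, since $\C\le N$. One cannot take $\eps=0$: an input with
certificate complexity $N$ is sensitive to all $N$ bits, which forces $\adeg=\Omega(\sqrt N)$.

\begin{corollary}\label{cor:all}
Let $M$ be one of $\C,\R_0,\D$, and let $A$ be one of $\adeg,\Q$. The largest value of $M(f)$ over
total Boolean functions with $A(f)\le d$ is $\Theta(d^4)$.
\end{corollary}

\subsection{Proof overview}\label{sec:overview}

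\paragraph{A function made of codewords.}
The input has $n$ rows of $m=\Theta(n)$ bits. For each $j\in[n]$ we fix a sequence of
\emph{windows}, which are lists of positions whose lengths double. Row $i$ beats row $j$ if the
first nonzero window of row $i$ in sequence $j$ comes before the first nonzero window of row $j$ in
sequence $i$. The function is $1$ if some \emph{admissible} row beats all the others. This is a
coarsened form of the rule in \cite{Pab,AIK}, where the admissible rows are those of weight $m/2$.
We instead require the row to be a nonzero word of a good low-density parity-check (LDPC) code. We
also require its first nonzero window in each of the $n$ sequences to be a word of a high-rate LDPC
code.

\paragraph{Hardness by linear algebra.}
The all-zero input is hard to certify if some admissible row vanishes on any prescribed set of
$(1-\eps)m$ positions. Admissibility is not a linear condition, since the row determines which
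windows are constrained. It becomes linear once we guess the first nonzero window of every sequence.
We take an extremal guess among those that leave a large solution space. Rado's theorem then
provides a solution in which all the guessed windows are nonzero.

\paragraph{Verification.}
In an admissible row, the first nonzero window of each sequence has a constant fraction of ones. A
window that is claimed to be zero, but is in fact the first nonzero one, is therefore exposed by a
single random sample with constant probability. This replaces the stored description of the
certificate, and it avoids the general lower bound for search with unknown costs. A short solution
to the dual adversary program verifies a proposed row with $O(\sqrt n)$ queries.

\paragraph{Search.}
To find the row, we inspect $O(n)$ random rows in turn and call one a \emph{record} if it beats all
earlier records. The comparisons are made by sampling, and a comparison with the record found at
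time $s$ reads $O(\log^2(2s))$ bits. That record is needed to reject only an $O(1/s)$ fraction of
the rows, on average, so the growing cost is harmless. A single dual adversary solution computes the
whole set of records. There are no successive rounds of search whose errors need to be reduced.

\subsection{Related work}\label{sec:related}

The comparison of rows by their first ones, and the hitting-set argument at the all-zero input, are
due to Pabbaraju \cite{Pab}. Position lists shared by all rows come from \cite{AIK}, and our
Lemma~\ref{lem:budget} is a variant of the first-hit estimates in those two papers. The plan of
finding a sink and then verifying it is that of \cite{AIK,BK}. Shrinking the set of candidate sinks
with random pivots appears in \cite{SYZ,MPS,AIK}, and for total orders it is the minimum-finding
algorithm of D\"urr and H{\o}yer \cite{DH}. Kothari \cite{Kot} used dual adversary solutions with
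input-dependent cost to avoid logarithmic losses. Beigi and Taghavi \cite{BT}, following Lin and Lin
\cite{LL}, built such solutions from the first point at which two runs of a classical algorithm
diverge. We use both of these ideas. The new ingredients are the adaptive code constraints, the
proof that they can be satisfied (Lemma~\ref{lem:avoid}), and the two resulting
$O(\sqrt n)$-query algorithms.

\subsection{Organization}\label{sec:org}

Section~\ref{sec:prelim} gives definitions and the tools we import.
Section~\ref{sec:construction} defines the function and bounds its certificate complexity.
Sections~\ref{sec:verify} and~\ref{sec:search} give the verification and search algorithms, and
Section~\ref{sec:assembly} combines them. The appendices prove three supporting lemmas by known
methods.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity measures}\label{sec:measures}

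Let $[n]=\{1,\dots,n\}$, and let $\log$ denote the binary logarithm. The Hamming weight of a string
$y$ is $|y|$, and its restriction to a set $I$ of positions is $y|_I$. We identify $\bn$ with $\F_2$.

Let $f:\bn^N\to\bn$. A set $I\subseteq[N]$ is a \emph{certificate} for $x$ if $f(y)=f(x)$ whenever
$y|_I=x|_I$. The smallest size of a certificate for $x$ is $\C(f,x)$, and $\C(f)=\max_x\C(f,x)$.

For $X\subseteq\bn^N$, a finite set $Y$, and $g:X\to Y$, let $\Q(g)$ be the least number of queries
with which a quantum algorithm outputs $g(x)$ with probability at least $2/3$ for every $x\in X$.
The algorithm obeys its query bound on inputs outside $X$ too. Repetition and a majority vote reduce
the error to any positive constant, at a constant factor in cost. See \cite{BdW} for the other
measures mentioned in the introduction.

\subsection{Standard facts about codes and transversals}

A \emph{parity check} requires the sum over $\F_2$ of some set of coordinates to be zero. We need
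good LDPC codes of every length and of rate close to $1$. Their existence goes back to Gallager
\cite{Gal}, and Appendix~\ref{app:codes} proves the following form.

\begin{lemma}[LDPC codes]\label{lem:codes}
For every $\eta\in(0,1)$ there are $\delta\in(0,1)$ and $\Delta\ge1$ with the following property.
For every $L\ge1$ there is a linear code in $\F_2^L$, defined by at most $\eta L$ parity checks on
at most $\Delta$ coordinates each, whose nonzero words have weight at least $\delta L$.
\end{lemma}

\begin{theorem}[Rado \cite{Rado}]\label{thm:rado}
Let $S_1,\dots,S_n$ be finite subsets of a vector space. Suppose that $\bigcup_{j\in J}S_j$ spans a
subspace of dimension at least $|J|$ for every $J\subseteq[n]$. Then there are linearly independent
vectors $v_1\in S_1,\dots,v_n\in S_n$.
\end{theorem}

\subsection{A black box for quantum upper bounds}\label{sec:blackbox}

Both algorithms are obtained from the tightness of the general adversary bound.

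\begin{theorem}[Dual adversary bound \cite{Rei,LMRSS}]\label{thm:adv}
Let $g:X\to Y$, where $X\subseteq\bn^N$ and $Y$ is finite. Suppose that real vectors
$u_{x,p},v_{x,p}$, for $x\in X$ and $p\in[N]$, satisfy
\[
  \sum_{p:\,x_p\ne y_p}\langle u_{x,p},v_{y,p}\rangle\ =\ [\,g(x)\ne g(y)\,]
  \qquad\text{for all }x,y\in X,
\]
and that $\sum_p\|u_{x,p}\|^2\le A$ and $\sum_p\|v_{x,p}\|^2\le A$ for all $x\in X$. Then
$\Q(g)=O(A)$, where the implied constant is absolute.
\end{theorem}

It is convenient to restate this with scalar weights. Let $\Lambda$ be a finite set, whose elements
we call \emph{probes}, and let each probe $\lambda$ come with a set $I_\lambda\subseteq[N]$ of
coordinates. Different probes may have the same set. A probe \emph{separates} $x$ from $y$ if
$x|_{I_\lambda}\ne y|_{I_\lambda}$. For $\alpha:\Lambda\to\mathbb R$, define
\[
  \cost(\alpha)\ :=\ \sum_{\lambda\in\Lambda}|I_\lambda|\,\alpha(\lambda)^2 .
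\]

\begin{lemma}[Weighted probes]\label{lem:probes}
Let $g:X\to Y$ be as above, and let $A_0,A_1>0$. Suppose that each $x\in X$ has weights
$\alpha_x,\beta_x:\Lambda\to\mathbb R$ with $\cost(\alpha_x)\le A_0$ and $\cost(\beta_x)\le A_1$. Put
\[
  \Gamma(x,y)\ :=\ \sum_{\lambda\text{ separates $x$ from $y$}}\alpha_x(\lambda)\,\beta_y(\lambda).
\]
If $\Gamma(x,y)+\Gamma(y,x)=[\,g(x)\ne g(y)\,]$ for all $x,y\in X$, then $\Q(g)=O(\sqrt{A_0A_1})$.
\end{lemma}

The derivation from Theorem~\ref{thm:adv} is in Appendix~\ref{app:probes}.

\section{A hard function built from codes}\label{sec:construction}

Fix $\eps\in(0,1)$. From now on, implied constants may depend on $\eps$. The next theorem collects
what this section and the following two will prove.

\begin{theorem}[Base function]\label{thm:base}
There is an integer $B$ such that the following holds for all sufficiently large $n$. For inputs $x$
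consisting of $n$ rows of $Bn$ bits, one can define what it means for a row to \emph{win}, in such a
way that at most one row wins and:
\begin{enumerate}
  \item the total function $f(x):=[\,\text{some row of $x$ wins}\,]$ has $\C(f)>(1-\eps)Bn^2$;
  \item for each $i\in[n]$, the total function $g_i(x):=[\,\text{row $i$ of $x$ wins}\,]$ has
  $\Q(g_i)=O(\sqrt n)$; and
  \item a quantum algorithm making $O(\sqrt n)$ queries outputs an index in $[n]$ which, whenever
  $f(x)=1$, is that of the winning row with probability at least $0.9$.
\end{enumerate}
\end{theorem}

\subsection{Combinatorial setup}\label{sec:setup}

\paragraph{Parameters and codes.}
The constants are chosen in the following order. Let $\delta$ be the relative distance that
Lemma~\ref{lem:codes} gives for $\eta=\eps/2$, and set
\[
  K:=1+4/\delta,\qquad B:=\lceil13K/\eps\rceil,\qquad m:=Bn,\qquad L_k:=B2^k\quad(k\ge0).
\]
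Then let $\gamma$ be the relative distance that the lemma gives for $\eta=1/B$. We obtain:
\begin{itemize}
  \item a \emph{row code} $\cA\subseteq\F_2^m$, defined by at most $\eps m/2$ checks, whose nonzero
  words have weight at least $\delta m$;
  \item for each $k\ge0$, a \emph{window code} $\cW_k\subseteq\F_2^{L_k}$, defined by at most $2^k$
  checks, whose nonzero words have weight at least $\gamma L_k$.
\end{itemize}
Let $\Delta\ge1$ be a constant that bounds the number of coordinates in all of these checks. The
order of the choices matters: $K$ does not depend on the window codes, so their rate can be made
high relative to $K$.

\paragraph{Windows and levels.}
For $j\in[n]$ and $k\ge0$ we will fix a map $\pi_{j,k}:[L_k]\to[m]$, not necessarily injective. The
corresponding \emph{window} of a row $y\in\bn^m$ is the string
\[
  y[j,k]\ :=\ \bigl(y_{\pi_{j,k}(1)},\dots,y_{\pi_{j,k}(L_k)}\bigr)\ \in\ \bn^{L_k},
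\]
which is a linear function of $y$. The \emph{level} of $y$ in sequence $j$ is
\[
  \ell_j(y)\ :=\ \min\{k\ge0:\ y[j,k]\ne0\},
\]
with $\ell_j(y)=\infty$ if all these windows are zero. For suitable maps, a dense row cannot have
many high levels.

\begin{lemma}[Level budget; cf.\ \cite{Pab,AIK}]\label{lem:budget}
The maps $\pi_{j,k}$ can be chosen so that every $y\in\bn^m$ with $|y|\ge\delta m$ satisfies
\begin{equation}\label{eq:budget}
  \sum_{j=1}^n2^{\ell_j(y)}\ \le\ Kn .
\end{equation}
\end{lemma}

Random maps work, as shown in Appendix~\ref{app:budget}. We fix such maps. Then \eqref{eq:budget}
holds for every nonzero $y\in\cA$, and in particular all levels of such a $y$ are at most
$\kappa:=\lfloor\log(Kn)\rfloor$.

\subsection{Admissible rows and the function}\label{sec:function}

\begin{definition}\label{def:admissible}
A row $y\in\bn^m$ is \emph{admissible} if $y\in\cA\setminus\{0\}$ and
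$y[j,\ell_j(y)]\in\cW_{\ell_j(y)}$ for every $j\in[n]$.
\end{definition}

Thus the first nonzero windows of an admissible row are dense:
\begin{equation}\label{eq:dense}
  \bigl|y[j,k]\bigr|\ \ge\ \gamma L_k\qquad\text{for }k=\ell_j(y).
\end{equation}

\begin{definition}\label{def:f}
Let $x=(x_1,\dots,x_n)$ with $x_i\in\bn^m$. Row $i$ \emph{wins} if $x_i$ is admissible and
\[
  \ell_j(x_i)\ <\ \ell_i(x_j)\qquad\text{for every }j\ne i .
\]
We set $f(x)=1$ if some row wins, and $f(x)=0$ otherwise.
\end{definition}

Nothing is required of the other rows beyond the displayed inequality. Two rows $i\ne j$ cannot both
win, as this would give $\ell_j(x_i)<\ell_i(x_j)<\ell_j(x_i)$.

\subsection{Hardness at the all-zero input}\label{sec:hardness}

\begin{lemma}[Avoiding a set of positions]\label{lem:avoid}
For every $H\subseteq[m]$ with $|H|\le(1-\eps)m$ there is an admissible row $y$ with $y|_H=0$.
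\end{lemma}

\begin{proof}
A \emph{profile} is a vector $\bk=(k_1,\dots,k_n)$ of nonnegative integers. Put
$\sigma(\bk):=\sum_j2^{k_j}$. Let $V(\bk)$ be the linear space of all $y\in\cA$ such that $y|_H=0$
and, for every $j$,
\[
  y[j,k]=0\ \text{ for all }k<k_j,
  \qquad
  y[j,k_j]\in\cW_{k_j}.
\]
Call $\bk$ \emph{good} if
\[
  \sigma(\bk)\le Kn
  \qquad\text{and}\qquad
  \dim V(\bk)\ \ge\ \eps m/2-3\sigma(\bk).
\]
The zero profile is good: it has $\sigma=n$, and its space is defined by at most
$\eps m/2+(1-\eps)m+n$ linear equations. There are finitely many good profiles. Let $\bk$ be one
with the largest $\sigma(\bk)$, and write $V:=V(\bk)$.

\smallskip
\emph{The windows have large rank.}
We claim that for every nonempty $J\subseteq[n]$, the linear map
\[
  \Phi_J:\ y\longmapsto\bigl(y[j,k_j]\bigr)_{j\in J}\qquad(y\in V)
\]
has rank at least $|J|$. Suppose that its rank is smaller for some $J$. Let $\bk'$ be obtained from
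$\bk$ by increasing $k_j$ by one for each $j\in J$. Then
$\sigma(\bk')-\sigma(\bk)=\sum_{j\in J}2^{k_j}\ge|J|$. The space $V(\bk')$ contains every
$y\in\ker\Phi_J$ for which $y[j,k_j+1]\in\cW_{k_j+1}$ for all $j\in J$. Since $\cW_{k_j+1}$ has at
most $2^{k_j+1}$ checks,
\begin{align*}
  \dim V(\bk')\ &\ge\ \dim V-|J|-\sum_{j\in J}2^{k_j+1}\\
  &\ge\ \dim V-3\bigl(\sigma(\bk')-\sigma(\bk)\bigr)
  \ \ge\ \eps m/2-3\sigma(\bk').
\end{align*}
Also $\sigma(\bk')\le2\sigma(\bk)\le2Kn$, while $\eps m/2\ge13Kn/2$. Hence $V(\bk')$ contains a
nonzero word $y$. This word lies in $\cA$ and has $\ell_j(y)\ge k'_j$ for all $j$, so
\eqref{eq:budget} gives $\sigma(\bk')\le Kn$. Therefore $\bk'$ is good, which contradicts the choice
of $\bk$ and proves the claim.

\smallskip
\emph{Making all the windows nonzero.}
Let $S_j$ be the set of linear functionals $y\mapsto y[j,k_j]_d$ on $V$, for $d\in[L_{k_j}]$. The
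span of $\bigcup_{j\in J}S_j$ in the dual space of $V$ has dimension equal to the rank of $\Phi_J$.
By the claim and Theorem~\ref{thm:rado}, we can choose linearly independent functionals
$\varphi_j\in S_j$, one for each $j\in[n]$. By independence, some $y\in V$ has $\varphi_j(y)=1$ for
all $j$. This $y$ is a nonzero word of $\cA$ that vanishes on $H$. It has $\ell_j(y)=k_j$ and
$y[j,k_j]\in\cW_{k_j}$ for all $j$, so it is admissible.
\end{proof}

\begin{proposition}[Certificate complexity]\label{prop:hard}
The all-zero input satisfies $\C(f,0)>(1-\eps)mn$.
\end{proposition}

\begin{proof}
The zero row is not admissible, so $f(0)=0$. Let $I$ be a set of at most $(1-\eps)mn$ coordinates.
In some row $i$, the set $H$ of positions that belong to $I$ has size at most $(1-\eps)m$. Let $x_i$
be an admissible row that vanishes on $H$, and let all other rows be zero. Then $x|_I=0$. Moreover
$\ell_j(x_i)<\infty=\ell_i(x_j)$ for all $j\ne i$, so $f(x)=1$. Hence $I$ is not a certificate
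for~$0$.
\end{proof}

\section{Verifying a proposed winner}\label{sec:verify}

\begin{proposition}\label{prop:verify}
For every $i\in[n]$, we have $\Q(g_i)=O(\sqrt n)$.
\end{proposition}

Fix $i$ throughout this section. We express $g_i$ through tests of constant size and then apply
Lemma~\ref{lem:probes}.

\subsection{Local tests}

For $j\in[n]$ and $0\le k\le\kappa$, let $\cT_{j,k}$ consist of the following tests on the input $x$:
\begin{itemize}
  \item each parity check of $\cW_k$, applied to $x_i[j,k]$;
  \item if $j\ne i$, the test $x_j[i,k]_d=0$ for each $d\in[L_k]$;
  \item if $(j,k)=(1,0)$, each parity check of $\cA$, applied to $x_i$.
\end{itemize}
Every test depends on at most $\Delta$ input bits. Apart from the at most $m$ checks of $\cA$, the
family $\cT_{j,k}$ has at most $2L_k$ tests. We regard tests in different families as distinct.

\begin{lemma}\label{lem:tests}
Row $i$ of $x$ wins if and only if the following holds for every $j\in[n]$:
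\begin{equation}\label{eq:local}
  \ell_j(x_i)\le\kappa,\quad\text{and $x$ passes all tests in $\cT_{j,k}$ for all }k\le\ell_j(x_i).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that row $i$ wins. Then $x_i\in\cA\setminus\{0\}$, so the checks of $\cA$ pass and
$\ell_j(x_i)\le\kappa$. For $k\le\ell_j(x_i)$, the window $x_i[j,k]$ lies in $\cW_k$, because it is
either zero or the first nonzero window of an admissible row. For $j\ne i$ the window $x_j[i,k]$ is
zero, because $k\le\ell_j(x_i)<\ell_i(x_j)$.

Conversely, suppose that \eqref{eq:local} holds for all $j$. The levels of $x_i$ are finite, so
$x_i\ne0$. The parity checks then show that $x_i$ is admissible, and the remaining tests show that
$\ell_i(x_j)>\ell_j(x_i)$ for $j\ne i$.
\end{proof}

\subsection{The weights}

\begin{proof}[Proof of Proposition~\ref{prop:verify}]
We use two kinds of probes. Each test $\tau$ is a probe, and $I_\tau$ is the set of bits that it
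reads. Each triple $(j,k,d)$ with $j\in[n]$, $0\le k\le\kappa$ and $d\in[L_k]$ is a \emph{sampling
probe}, whose only coordinate is the input bit $x_i[j,k]_d$. All weights not specified below are
zero.

\smallskip
\emph{Accepted inputs.}
Let $g_i(x)=1$. Set $\alpha_x(\tau):=1$ for all $j$, all $k\le\ell_j(x_i)$ and all
$\tau\in\cT_{j,k}$. Set
\[
  \alpha_x(j,k,d)\ :=\ \frac{L_k}{|x_i[j,k]|}
  \qquad\text{if }k=\ell_j(x_i)\text{ and }x_i[j,k]_d=1 .
\]
Write $\ell_j=\ell_j(x_i)$. By \eqref{eq:dense}, the sampling probes with first index $j$ cost
$L_{\ell_j}^2/|x_i[j,\ell_j]|\le L_{\ell_j}/\gamma$ in total. We have
$\sum_{k\le\ell_j}2L_k\le4L_{\ell_j}$, and \eqref{eq:budget} gives $\sum_jL_{\ell_j}\le Km$. Hence
\[
  \cost(\alpha_x)\ \le\ \Delta(m+4Km)+Km/\gamma\ =\ O(n).
\]

\smallskip
\emph{Rejected inputs.}
Let $g_i(z)=0$, and choose an index $j_z$ for which \eqref{eq:local} fails on $z$. If $z$ fails a
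test in $\cT_{j_z,k}$ for some $k\le\min\{\ell_{j_z}(z_i),\kappa\}$, choose one such test $\tau_z$,
let $k_z$ be that value of $k$, and set $\beta_z(\tau_z):=1$. Otherwise $\ell_{j_z}(z_i)>\kappa$,
and we let $k_z:=\kappa+1$ and choose no test. In both cases
\begin{equation}\label{eq:zero}
  z_i[j_z,k]=0\qquad\text{for all }k<k_z .
\end{equation}
Set $\beta_z(j_z,k,d):=1/L_k$ for all $k<k_z$ and $d\in[L_k]$. Then
\[
  \cost(\beta_z)\ \le\ \Delta+\sum_{k\ge0}\frac1{L_k}\ \le\ \Delta+2 .
\]

\smallskip
\emph{The identity.}
The weights $\alpha$ vanish on rejected inputs, and the weights $\beta$ vanish on accepted inputs.
It is therefore enough to show that $\Gamma(x,z)=1$ when $g_i(x)=1$ and $g_i(z)=0$. Let
$j:=j_z$ and $\ell:=\ell_j(x_i)\le\kappa$.

If $k_z\le\ell$, then $\tau_z$ exists, and it is the only probe on which both $\alpha_x$ and
$\beta_z$ are nonzero. The input $x$ passes this test and $z$ fails it. So it separates them and
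contributes $1$.

If $k_z>\ell$, the probes on which both weights are nonzero are the triples $(j,\ell,d)$ with
$x_i[j,\ell]_d=1$. By \eqref{eq:zero}, each of them separates $x$ from $z$. There are
$|x_i[j,\ell]|$ of them, and each contributes $1/|x_i[j,\ell]|$.

Thus $\Gamma(x,z)=1$ in both cases. Lemma~\ref{lem:probes}, with $A_0=O(n)$ and $A_1=O(1)$, gives
$\Q(g_i)=O(\sqrt n)$.
\end{proof}

\section{Finding the winner}\label{sec:search}

\begin{proposition}\label{prop:search}
For all sufficiently large $n$, there is a quantum algorithm that makes $O(\sqrt n)$ queries and, on
every input with $f(x)=1$, outputs the index of the winning row with probability at least $0.9$.
\end{proposition}

The first two subsections treat a general process and do not use the definition of $f$. The third
applies the result to our function.

\subsection{Records in a random sequence}\label{sec:records}

A relation $\succ$ on $[n]$ is \emph{asymmetric} if $a\succ b$ and $b\succ a$ never hold together;
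in particular, $a\succ a$ never holds. Fix asymmetric relations $\succ_1,\dots,\succ_T$ on $[n]$.
Given $a_1,\dots,a_T\in[n]$, define the set $\cR\subseteq[T]$ of \emph{records} recursively by
\[
  t\in\cR\quad\Longleftrightarrow\quad a_t\succ_sa_s\ \text{ for every }s\in\cR\text{ with }s<t .
\]
The relation used in a comparison is indexed by the earlier time. For $t\notin\cR$, let $h(t)$ be
the first record $s<t$ with $a_t\not\succ_sa_s$.

Now let $a_1,\dots,a_T$ be independent and uniform in $[n]$. For $1\le t\le T+1$, define
\[
  U_t:=\{b\in[n]:\ b\succ_sa_s\text{ for every }s\in\cR\text{ with }s<t\},
  \qquad \mu_t:=|U_t|/n,\qquad e_t:=\E[\mu_t].
\]
The sets $U_t$ decrease, $U_t$ is determined by $a_1,\dots,a_{t-1}$, and $t\in\cR$ if and only if
$a_t\in U_t$.

\begin{lemma}\label{lem:records}
For $1\le s<t\le T$,
\[
  \Pr[\,s,t\in\cR\,]\ \le\ \frac4{s(t-s)}
  \qquad\text{and}\qquad
  \Pr[\,t\notin\cR,\ h(t)=s\,]\ =\ e_s-e_{s+1}.
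\]
Moreover, $\sum_{s=1}^Ts^{3/4}(e_s-e_{s+1})\le10$.
\end{lemma}

\begin{proof}
If $a_r\in U_r$, then $U_{r+1}$ is obtained from $U_r$ by deleting every $b$ with
$b\not\succ_ra_r$. Otherwise $U_{r+1}=U_r$. By asymmetry, at least half of the ordered pairs
$(a,b)\in U_r\times U_r$ have $b\not\succ_ra$. Hence
\begin{equation}\label{eq:drift}
  \E[\,\mu_{r+1}\mid a_1,\dots,a_{r-1}\,]\ \le\ \mu_r-\mu_r^2/2 .
\end{equation}
We deduce that
\begin{equation}\label{eq:decay}
  \E[\,\mu_t\mid a_1,\dots,a_s\,]\ \le\ \frac2{t-s+1}\qquad(0\le s<t\le T+1).
\end{equation}
This is trivial for $t=s+1$. The function $\psi(u)=u-u^2/2$ is concave and increasing on $[0,1]$,
and $\psi(2/q)\le2/(q+1)$ for $q\ge2$. So \eqref{eq:decay} follows by induction on $t$, using
\eqref{eq:drift} and Jensen's inequality.

Taking $s=0$ in \eqref{eq:decay} gives $\Pr[t\in\cR]=e_t\le2/t$ for all $t\in[T]$. The event
$s\in\cR$ is determined by $a_1,\dots,a_s$, and the conditional probability of $t\in\cR$ given these
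values is the left side of \eqref{eq:decay}. This proves the first bound.

The event that $t\notin\cR$ and $h(t)=s$ is the event $a_t\in U_s\setminus U_{s+1}$. Since $a_t$ is
independent of these two sets, its probability is $e_s-e_{s+1}$.

Finally, $s^{3/4}-(s-1)^{3/4}\le s^{-1/4}$, so summation by parts gives
\[
  \sum_{s=1}^Ts^{3/4}(e_s-e_{s+1})\ \le\ \sum_{s=1}^Ts^{-1/4}e_s\ \le\ 2\sum_{s\ge1}s^{-5/4}\ \le\ 10 .
  \qedhere
\]
\end{proof}

\subsection{Computing all the records}

\begin{lemma}\label{lem:compute}
Let $c\ge1$. Suppose that each input $x\in\bn^N$ determines asymmetric relations
$\succ_1,\dots,\succ_T$ on $[n]$. Suppose also that whether $a\succ_sb$ holds depends only on
$x|_{I(s,a,b)}$, for a fixed set $I(s,a,b)$ of at most $c\,s^{1/4}$ coordinates. Then there is a
quantum algorithm that draws $a_1,\dots,a_T\in[n]$ independently and uniformly, makes
$O(c\sqrt T)$ queries, and on every input $x$ outputs the set of records with probability at least
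$0.98$. The probability includes the choice of the sequence.
\end{lemma}

\begin{proof}
First fix $a_1,\dots,a_T$, and write $\cR(x)$ and $h_x(t)$ to show the dependence on the input. The
probes are the triples $(s,t,P)$ with $1\le s<t\le T$ and $P\subseteq[t-1]$. The coordinate set of
such a probe is $I(s,a_t,a_s)$. Put $\omega(s,t):=((t-s)/s)^{1/4}$, and define
\begin{align*}
  \alpha_x(s,t,P)&:=\omega(s,t)
    &&\text{if }s,t\in\cR(x)\text{ and }P=\cR(x)\cap[t-1],\\
  \beta_x(s,t,P)&:=1/\omega(s,t)
    &&\text{if }t\notin\cR(x),\ s=h_x(t),\text{ and }P=\cR(x)\cap[t-1].
\end{align*}
All other weights are zero.

\smallskip
\emph{The identity.}
Suppose that $\alpha_x(s,t,P)\beta_y(s,t,P)\ne0$. Then $\cR(x)$ and $\cR(y)$ agree on $[t-1]$, and
$t\in\cR(x)\setminus\cR(y)$. So $t$ is the least element of their symmetric difference, and the
probe is determined by $s=h_y(t)$ and $P=\cR(y)\cap[t-1]$.

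Conversely, suppose that the symmetric difference is nonempty and that its least element $t$ lies in
$\cR(x)$. Then $s:=h_y(t)$ is a record of both inputs, and the two weights on this probe have
product $1$. The probe separates $x$ from $y$, because $a_t\succ_sa_s$ holds for $x$ and fails for
$y$. Therefore $\Gamma(x,y)=1$ in this case, and $\Gamma(x,y)=0$ in all other cases. It follows that
\[
  \Gamma(x,y)+\Gamma(y,x)\ =\ [\,\cR(x)\ne\cR(y)\,].
\]

\smallskip
\emph{The expected cost.}
Now fix $x$ and let the sequence be random. By Lemma~\ref{lem:records} and the bounds
$\sum_{r=1}^Tr^{-1/2}\le2\sqrt T$ and $\sum_{s\ge1}s^{-5/4}\le5$,
\begin{align*}
  \E[\cost(\alpha_x)]
  &\le\sum_{s<t}c\,s^{1/4}\sqrt{\frac{t-s}s}\cdot\frac4{s(t-s)}
   =4c\sum_{s<t}\frac{s^{-5/4}}{\sqrt{t-s}}\ \le\ 40c\sqrt T,\\
  \E[\cost(\beta_x)]
  &\le\sum_{s<t}c\,s^{1/4}\sqrt{\frac s{t-s}}\cdot(e_s-e_{s+1})
   \le2c\sqrt T\sum_{s=1}^Ts^{3/4}(e_s-e_{s+1})\ \le\ 20c\sqrt T .
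\end{align*}

\smallskip
\emph{The algorithm.}
Draw the sequence, and let
\[
  X\ :=\ \{x\in\bn^N:\ \cost(\alpha_x)+\cost(\beta_x)\le6000\,c\sqrt T\}.
\]
This set depends only on the sequence, so it is known without any queries. By
Lemma~\ref{lem:probes}, the restriction of $x\mapsto\cR(x)$ to $X$ can be computed with error at most
$0.01$ using $O(c\sqrt T)$ queries. Run that algorithm on the given input. By Markov's inequality,
every fixed input lies in $X$ with probability at least $0.99$. The output is thus correct with
probability at least $0.98$.
\end{proof}

Before returning to $f$, we note a consequence for tournaments. A \emph{Condorcet winner} is a
vertex that beats every other vertex; it is a sink when edges point to the victor.

\begin{corollary}\label{cor:sink}
Given query access to the edges of an $n$-vertex tournament, a bounded-error quantum algorithm can
find the Condorcet winner, or report that there is none, with $O(\sqrt n)$ queries.
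\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:compute} with $T=5n$, $c=1$, and every $\succ_s$ equal to the relation
``beats''. A Condorcet winner occurs in the sequence with probability at least $1-e^{-5}$, and its
first occurrence is then the last record. Check the vertex at the last record by Grover search
\cite{Gro} over its $n-1$ edges, with error at most $0.1$.
\end{proof}

This removes the polylogarithmic factor from the earlier bounds for this problem \cite{SYZ,MPS,AK},
and it matches the $\Omega(\sqrt n)$ lower bound obtained by reduction from OR \cite{AK}.

\subsection{Comparing rows by sampling}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
Let $T:=5n$. For $s\in[T]$, let $q_s$ be the least positive integer such that
\begin{equation}\label{eq:q}
  K2^{-q_s}+(1-\gamma)^{q_s}\ \le\ \frac1{100s^3}.
\end{equation}
Then $q_s=O(\log(2s))$.

\smallskip
\emph{The relations.}
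For each $s\in[T]$ and $0\le k\le q_s$, draw a list $Z_{s,k}$ of $q_s$ independent uniform elements
of $[L_k]$. For a row $y$, let $\ell^{(s)}_j(y)$ be the least $k\le q_s$ such that $y[j,k]$ has a
one at an index in $Z_{s,k}$, or $\infty$ if there is no such $k$. Always
$\ell^{(s)}_j(y)\ge\ell_j(y)$. Define
\[
  a\succ_sb\quad\Longleftrightarrow\quad\ell^{(s)}_b(x_a)<\ell^{(s)}_a(x_b).
\]
For every choice of the lists and every input, this relation is asymmetric. Once the lists are
fixed, whether $a\succ_sb$ holds depends on a fixed set of at most $2q_s(q_s+1)\le c\,s^{1/4}$ input
bits, where $c$ depends only on $\eps$.

The algorithm draws the lists and runs the algorithm of Lemma~\ref{lem:compute} for these relations.
It outputs $a_t$, where $t$ is the largest element of the returned set (and outputs $1$ if that set
is empty). It makes $O(\sqrt n)$ queries.

\smallskip
\emph{The winner rarely fails a comparison.}
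Suppose that row $w$ wins, and let $F_s:=\{b\ne w:\ w\not\succ_sb\}$. By \eqref{eq:budget}, at most
$Kn2^{-q_s}$ indices $b$ have $\ell_b(x_w)>q_s$. Consider any other $b\ne w$, and let
$k:=\ell_b(x_w)\le q_s$. By \eqref{eq:dense}, the list $Z_{s,k}$ hits a one of $x_w[b,k]$ except
with probability at most $(1-\gamma)^{q_s}$. When it does,
\[
  \ell^{(s)}_b(x_w)\ =\ \ell_b(x_w)\ <\ \ell_w(x_b)\ \le\ \ell^{(s)}_w(x_b),
\]
and so $b\notin F_s$. By \eqref{eq:q}, it follows that $\E|F_s|\le n/(100s^3)$.

\smallskip
\emph{The winner is the last record.}
Consider the following three events.
\begin{enumerate}
  \item The index $w$ occurs in $a_1,\dots,a_T$, and its first occurrence is at a time $t>n/100$.
  This fails with probability at most $e^{-5}+0.01<0.02$.
  \item For every $s\in[T]$, $a_s\notin F_s$. Since $a_s$ is uniform and independent of $F_s$, this
  fails with probability at most $\sum_{s\ge1}1/(100s^3)<0.02$.
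  \item For every $s\in[T]$ with $s>n/100$, $F_s$ is empty. This fails with probability at most
  $\sum_{s>n/100}n/(100s^3)=O(1/n)$, which is below $0.01$ for large $n$.
\end{enumerate}
Suppose that all three hold. For $s<t$ we have $a_s\ne w$ and $a_s\notin F_s$, so $w\succ_sa_s$.
Hence $t$ is a record. Since $F_t$ is empty, $w\succ_tb$ for every $b\ne w$. By asymmetry, no
$b\in[n]$ has $b\succ_tw$, so there is no record after $t$. Including the error in
Lemma~\ref{lem:compute}, the algorithm outputs $w$ with probability at least $1-0.05-0.02>0.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Use the notion of winning from Definition~\ref{def:f}. The three items are
Propositions~\ref{prop:hard}, \ref{prop:verify} and~\ref{prop:search}.
\end{proof}

\section{Proof of the main theorem}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:base} with $\eps/2$ in place of $\eps$, and let $B$ be the resulting
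constant. Given a large $N$, put $n:=\lfloor\sqrt{N/B}\rfloor$. Let $G_N$ be the function $f$ on
$Bn^2$ bits, extended by $N-Bn^2$ variables on which it does not depend.

\smallskip
\emph{Certificate complexity.}
For large $N$ we have $Bn^2\ge(1-\eps/2)N$. Therefore
\[
  \C(G_N)\ =\ \C(f)\ \ge\ (1-\eps/2)^2N\ \ge\ (1-\eps)N .
\]

\smallskip
\emph{Quantum query complexity and approximate degree.}
Run the search algorithm to obtain an index $i$. Then compute $g_i(x)$ with error at most $0.1$, and
output the result. If $f(x)=0$, then $g_i(x)=0$ for every $i$, so the answer is correct with
probability at least $0.9$. If $f(x)=1$, it is correct with probability at least $0.9^2>2/3$. The
total number of queries is $O(\sqrt n)=O(N^{1/4})$. Finally, $\adeg(G_N)\le2\Q(G_N)$ by
\cite{BBCMW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The upper bound is \eqref{eq:ceiling}. For the lower bound, let $d$ be large, and take $\eps=1/2$
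and $N:=\lfloor(d/c_{1/2})^4\rfloor$. Then both $\adeg(G_N)$ and $\Q(G_N)$ are at most $d$, while
$\D(G_N)\ge\R_0(G_N)\ge\C(G_N)\ge N/2=\Omega(d^4)$.
\end{proof}

\begin{remark}[The quadratic separations]
The same function $f$ also attains the two lossless quadratic separations of \cite{Pab} and
\cite{AIK}. The winning row $w$, together with the windows $x_j[w,k]$ for $j\ne w$ and
$k\le\ell_j(x_w)$, is a certificate of size at most $m+2Km$. These certificates form an unambiguous
DNF of width $O(n)$.

The records can also be found classically, by comparing each $a_t$ with the earlier records in order
until a comparison fails. The comparison at $(s,t)$ takes place with probability $\E[\mu_s^2]$,
which is at most $2(e_s-e_{s+1})$ by \eqref{eq:drift}. By Lemma~\ref{lem:records}, the expected
number of queries is at most $20cT=O(n)$. Stopping after $2000cT$ queries, and then checking the
candidate deterministically, gives a randomized algorithm for $f$ with one-sided error and $O(n)$
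queries.
\end{remark}

\appendix

\section{Proof of the code lemma}\label{app:codes}

\begin{proof}[Proof of Lemma~\ref{lem:codes}]
Let $\Delta:=\lceil8/\eta\rceil$ and $\delta:=1/(600\Delta^2)$. If $L<\Delta$, the whole space
$\F_2^L$ works, since $\delta L<1$. Otherwise, fix a partition of $[L]$ into
$\lceil L/\Delta\rceil\le2L/\Delta$ groups of size at most $\Delta$. Take its images under four
independent uniformly random permutations of $[L]$, and impose a parity check on each group of each
image. There are at most $8L/\Delta\le\eta L$ checks.

Fix $S\subseteq[L]$ of size $s$, where $1\le s\le\delta L$, and consider one of the four partitions.
If the indicator vector of $S$ passes all its checks, then $S$ meets at most $s/2$ of its groups.
Reveal the random locations of the elements of $S$ one at a time. At least $s/2$ of them must then
land in a group that is already occupied. Each does so with conditional probability at most
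$s\Delta/(L-s)\le2s\Delta/L\le1$. A union bound over the set of elements that do so bounds the
probability of passing by $2^s(2s\Delta/L)^{s/2}=(8s\Delta/L)^{s/2}$.

The four partitions are independent. So the probability that some nonzero codeword has weight at
most $\delta L$ is at most
\[
  \sum_{1\le s\le\delta L}\Bigl(\frac{eL}s\Bigr)^{s}\Bigl(\frac{8s\Delta}L\Bigr)^{2s}
  \ \le\ \sum_{s\ge1}\bigl(64e\Delta^2\delta\bigr)^s\ \le\ \sum_{s\ge1}3^{-s}\ <\ 1 .
  \qedhere
\]
\end{proof}

\section{Proof of the weighted-probes lemma}\label{app:probes}

\begin{proof}[Proof of Lemma~\ref{lem:probes}]
Multiply every $\alpha_x$ by $(A_1/A_0)^{1/4}$ and divide every $\beta_x$ by the same number. This
preserves $\Gamma$ and makes both costs at most $A:=\sqrt{A_0A_1}$.

Take orthonormal vectors $\mathbf e(\lambda,\rho)$, indexed by a probe $\lambda$ and a bit string
$\rho$ of length at most $N$. For $x\in X$ and $p\in[N]$, define
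\[
  \bar u_{x,p}:=\sum_{\lambda:\,p\in I_\lambda}\alpha_x(\lambda)\,
     \mathbf e\bigl(\lambda,x|_{I_\lambda\cap[p-1]}\bigr),
  \qquad
  \bar v_{x,p}:=\sum_{\lambda:\,p\in I_\lambda}\beta_x(\lambda)\,
     \mathbf e\bigl(\lambda,x|_{I_\lambda\cap[p-1]}\bigr).
\]
Then $\sum_p\|\bar u_{x,p}\|^2=\cost(\alpha_x)$ and $\sum_p\|\bar v_{x,p}\|^2=\cost(\beta_x)$. In
the sum $\sum_{p:\,x_p\ne y_p}\langle\bar u_{x,p},\bar v_{y,p}\rangle$, a probe $\lambda$
contributes only at the first coordinate of $I_\lambda$ where $x$ and $y$ differ, if there is one,
and it contributes $\alpha_x(\lambda)\beta_y(\lambda)$ there. So this sum equals $\Gamma(x,y)$.

Set $u_{x,p}:=\bar u_{x,p}\oplus\bar v_{x,p}$ and $v_{x,p}:=\bar v_{x,p}\oplus\bar u_{x,p}$. Then
\[
  \sum_{p:\,x_p\ne y_p}\langle u_{x,p},v_{y,p}\rangle
  \ =\ \Gamma(x,y)+\Gamma(y,x)\ =\ [\,g(x)\ne g(y)\,],
\]
and both sums of squared norms are at most $2A$. Theorem~\ref{thm:adv} gives $\Q(g)=O(A)$.
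\end{proof}

\section{Proof of the level-budget lemma}\label{app:budget}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Choose all values $\pi_{j,k}(d)$ independently and uniformly from $[m]$. Fix $y$ with
$|y|\ge\delta m$, and put $\theta:=\delta B/2$. The choice of $B$ gives $\theta\ge1$. The levels
$\ell_j=\ell_j(y)$ are independent. The first $k$ windows of a sequence have $B(2^k-1)$ entries in
total, so
\[
  \Pr[\ell_j\ge k]\ \le\ (1-\delta)^{B(2^k-1)}\ \le\ e^{-2\theta(2^k-1)} .
\]
Thus $\ell_j$ is finite almost surely, and
\[
  \E\bigl[e^{\theta(2^{\ell_j}-1)}\bigr]\ \le\ \sum_{k\ge0}e^{-\theta(2^k-1)}
  \ \le\ \sum_{r\ge0}e^{-r}\ <\ 2 .
\]
Since $\theta(K-1)n=2m$, Markov's inequality gives
\[
  \Pr\Bigl[\,\sum_{j=1}^n2^{\ell_j}>Kn\Bigr]\ \le\ 2^ne^{-\theta(K-1)n}\ =\ 2^ne^{-2m}.
\]
There are at most $2^m$ choices of $y$, and $2^{m+n}e^{-2m}\le(2/e)^{2m}<1$. So some choice of the
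maps satisfies \eqref{eq:budget} for all of them.
\end{proof}

\end{document}
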